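\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{addendum}[thm]{Addendum}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\corref}[1]{Corollary~\ref{#1}}
\newcommand{\secref}[1]{\S\ref{#1}}
\newcommand{\propref}[1]{Proposition~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sinfty}{\Sigma^{\infty}}
\newcommand{\Oinfty}{\Omega^{\infty}}
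\newcommand{\sm}{\wedge}
\newcommand{\ra}{\rightarrow}
\newcommand{\xra}{\xrightarrow}

\begin{document}

\title[Summands that never become suspension spectra]{Stable summands of classifying spaces that never become suspension spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
At each prime $p$, we exhibit a finite $p$--group $P$ and a stable wedge summand $Z$ of $BP$ such that no suspension of $Z$ is the suspension spectrum of a space. The same holds for the smash product of $Z$ with any finite spectrum having nonzero mod $p$ homology. It follows that there is no bound on the number of suspensions needed to turn a stable summand of a finite complex into a suspension spectrum.

The obstruction comes from the Segal conjecture. Stable maps from $BH$, taken modulo transfers, cannot in general be restricted to subgroups of $H$. For the targets that concern us, we show that the diagonal maps of a space supply a transitive system of such restrictions. A representation of a symmetric group shows that $Z$ has no such system.
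\end{abstract}

\maketitle

\section{Introduction and main results} \label{introduction}

A spectrum is {\em spacelike} if it is a wedge summand of a suspension spectrum. Such spectra inherit a good deal from spaces. Their mod $p$ cohomology is unstable, and N.~Kuhn \cite[Thm.1.2]{kuhn} showed that a connected spectrum $Y$ is spacelike exactly when $\Sinfty \Oinfty Y$ splits as the wedge of the extended powers of $Y$.

In \cite{klein}, J.~Klein took up the question of which spectra are suspension spectra. He showed that, in the metastable range, these are just the spacelike ones: an $r$--connected spacelike spectrum of dimension at most $3r+2$, with $r \geq 1$, is a suspension spectrum. Outside of this range there are two basic families of spacelike spectra, and for both of them a single suspension produces a space. The duals of the Brown--Gitler spectra were shown to be spacelike by P.~Goerss \cite{goerss} and J.~Lannes \cite{lannes}, and their suspensions were realized by spaces in \cite{glm}. The stable splitting of the classifying space of a finite abelian $p$--group can be carried out after one suspension, by work of J.~Harris and Kuhn \cite{harris kuhn}.

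These results leave open whether every spacelike spectrum becomes a suspension spectrum after finitely many suspensions. The natural test cases are the stable summands of $BP$ for nonabelian $p$--groups $P$, classified in \cite{benson feshbach, martino priddy}. These are split off by transfers, so one does not expect the splittings to desuspend. But this says nothing about the individual summands, which might be realized by spaces having no apparent relation to $BP$.

We show that the answer is no, already for these test cases.

\begin{thm} \label{main thm} For every prime $p$, there is a finite $p$--group $P$ and a wedge summand $Z$ of $\Sinfty BP$ such that $\Sigma^k Z$ is not a suspension spectrum for any $k$. More generally, $Z \sm W$ is not a suspension spectrum for any finite spectrum $W$ with $H_*(W;\F_p) \neq 0$.
\end{thm}

We now describe the example, its consequences, and the obstruction. Except in \corref{finite cor} and its proof, spectra are localized at $p$. This loses nothing in the theorem, as $Z \sm W$ is already $p$--local.

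\subsection{The example} \label{example subsec}

Let $m=2$ if $p$ is odd, let $m=3$ if $p=2$, and put $n = mp+1$. Let $Q$ be the group of $3 \times 3$ upper unitriangular matrices over $\F_p$, and let
$$ G = Q \wr \Sigma_n = Q^n \rtimes \Sigma_n.$$
Through $\Sigma_n$, this group acts on $\Omega = \{1, \dots, n\}$, on the set $T$ of $p$--element subsets of $\Omega$, and on $T' = \{(a,x) \in T \times \Omega \ | \ x \notin a\}$. The projections from $T'$ induce finite coverings of homotopy orbit spaces, and we let $\phi$ be the composite
$$ \Sinfty (T_{hG})_+ \xra{\tr} \Sinfty (T'_{hG})_+ \ra \Sinfty (\Omega_{hG})_+.$$

\begin{defn} Let $Z$ be the fiber of $\phi$.
\end{defn}

\begin{prop} \label{splitting prop} The map $\phi$ has a section, so that
$$ \Sinfty B(Q \wr (\Sigma_p \times \Sigma_{n-p}))_+ \simeq \Sinfty B(Q \wr (\Sigma_1 \times \Sigma_{n-1}))_+ \vee Z.$$
Furthermore, $Z$ is a wedge summand of $\Sinfty BP$, where $P$ is a Sylow $p$--subgroup of $Q \wr (\Sigma_p \times \Sigma_{n-p})$.
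\end{prop}

This is the spectrum of \thmref{main thm}. Note that it is the complement of one suspension spectrum in another.

\begin{addendum} \label{indec addendum} Some indecomposable summand of $Z$ also has the properties listed in \thmref{main thm}.
\end{addendum}

A finite spectrum always becomes a suspension spectrum after enough suspensions, by the Freudenthal theorem. Our theorem implies that being spacelike does not bound the number needed.

\begin{cor} \label{finite cor} For every $k$, there is a stable wedge summand $Y$ of a finite complex such that $\Sigma^k Y$ is not a suspension spectrum. Any sufficiently large skeleton of $Z$, in a CW structure of finite type, is an example.
\end{cor}

\subsection{The obstruction} \label{obstruction subsec}

Let $P$ be any finite $p$--group. Let $W$ be a finite based complex whose first nonzero reduced mod $p$ homology group is in degree $k$, and let $Y$ be a retract of $\Sinfty BP_+ \sm W$. For a finite $p$--group $H$, put
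$$ R_Y(H) = [\Sigma^k \Sinfty BH_+, Y] \otimes \F_p \text{ \ \ and \ \ } F_Y(H) = R_Y(H) \Big/ \sum_{I<H} \tr_I^H R_Y(I),$$
with the sum over proper subgroups. We write $\bar x \in F_Y(H)$ for the image of $x \in R_Y(H)$.

An epimorphism $q: H \ra \bar H$ induces a map $q^*: F_Y(\bar H) \ra F_Y(H)$. By contrast, the restriction $\res^H_J: R_Y(H) \ra R_Y(J)$ does not descend to $F_Y$, since the restriction of a proper transfer need not be a sum of proper transfers. When $Y$ is a suspension spectrum there is a substitute.

\begin{thm} \label{restriction thm} Let $Y$ be as above, and suppose that $Y \simeq \Sinfty X$ for some based space $X$. Then, for all finite $p$--groups $J \leq H$, there are linear maps
$$ \rho^H_J: F_Y(H) \ra F_Y(J)$$
with the following properties. \\

\noindent{\bf (a)} \ $\rho^H_H$ is the identity, and $\rho^I_J \rho^H_I = \rho^H_J$ for $J \leq I \leq H$. \\

\noindent{\bf (b)} \ If an epimorphism $q: H \ra \bar H$ restricts to an epimorphism $q_J: J \ra \bar J$, then $\rho^H_J q^* = q_J^* \rho^{\bar H}_{\bar J}$. \\

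\noindent{\bf (c)} \ If $J$ is normal in $H$, and a linear form $\lambda: F_Y(J) \ra \F_p$ is invariant under conjugation by $H$, then
$$ \lambda(\rho^H_J \bar x) = \lambda(\overline{\res^H_J x}) \text{ \ for all } x \in R_Y(H).$$
\end{thm}

The case to keep in mind is $X = BP_+$. Then $F_Y(H)$ has a basis given by the conjugacy classes of homomorphisms $H \ra P$, and homomorphisms can be restricted to subgroups. The point of the theorem is that $X$ is arbitrary: it need not receive any essential map from a classifying space.

To apply this to $Z$, we use (c) to produce a nonzero vector in the kernel $M$ of the map $\F_p[T] \ra \F_p[\Omega]$ underlying $\phi$. Properties (a) and (b) force this vector to be fixed by $m$ subgroups that together generate $\Sigma_n$. But $M^{\Sigma_n} = 0$.

\begin{rem} The map $\rho^H_J$ is a diagonal map followed by the inverse of a norm. Constructions of this kind go back to the Tate diagonal and Frobenius of T.~Nikolaus and P.~Scholze \cite{nikolaus scholze}. That the Frobenius of a space is trivial, which is the idea behind (b), is central to the work of G.~Heuts \cite{heuts} and A.~Yuan \cite{yuan}. For the Segal conjecture for norms, and the Frobenius of a coalgebra, see also \cite{nikolaus}. We will only need G.~Carlsson's theorem \cite{carlsson}, used in the manner of \cite{lmm}.

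When $p$ is odd, $M$ is, up to projective summands, one of the endotrivial Young modules of \cite{cmn}. P.~Balmer \cite{balmer} and J.~Grodal \cite{grodal} explain how such modules are assembled from one dimensional representations of $p$--local subgroups that do not extend to the whole group. This is the feature of $M$ that we exploit, and we verify it directly.
\end{rem}

\begin{rem} We do not claim that the conclusion of \thmref{restriction thm} is sufficient for some suspension of $Y$ to be a suspension spectrum, nor that our group $P$ is the smallest possible.
\end{rem}

\subsection{Organization of the rest of the paper}

In \secref{background section}, we collect what we need about norms and the Segal conjecture. \thmref{restriction thm} is proved in \secref{restriction sec}. In \secref{main proof sec}, we prove \propref{splitting prop} and \thmref{main thm}. The last section deduces Addendum \ref{indec addendum} and \corref{finite cor}.

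\section{Equivariant background} \label{background section}

In this section and the next, $H$ and its relatives are finite $p$--groups.

\subsection{Norms and geometric fixed points} \label{norm subsec}

Let $\Sp^H$ be the $\infty$--category of genuine $H$--spectra. For $J \leq H$ there is the norm $N_J^H: \Sp^J \ra \Sp^H$ of \cite{hhr}. For an epimorphism $q: H \ra \bar H$ with kernel $\Lambda$, there are the inflation $q^*: \Sp^{\bar H} \ra \Sp^H$ and the geometric fixed point functor $\Phi^{\Lambda}: \Sp^H \ra \Sp^{\bar H}$. These functors are symmetric monoidal and preserve sifted colimits. On suspension spectra they are given by the indexed smash power, inflation, and fixed points of spaces. One has natural equivalences as follows, where $q_J: J \ra \bar J = q(J)$ is the restriction of $q$.

\begin{itemize}
\item $N_I^H N_J^I \simeq N_J^H$ if $J \leq I \leq H$, and $\Phi^{\bar H} \Phi^{\Lambda} \simeq \Phi^H$.
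\item $\Phi^{\Lambda} q^* \simeq \operatorname{id}$.
\item $\Phi^{\Lambda} N_J^H \simeq \Phi^{\Lambda \cap J}: \Sp^J \ra \Sp^{\bar H}$ if $J \Lambda = H$. In particular, $\Phi^H N_J^H \simeq \Phi^J$.
\item $q^* N_{\bar J}^{\bar H} \simeq N_J^H q_J^*$ if $\Lambda \leq J$.
\item $\res^H_I N_J^H \simeq N_{I \cap J}^I \res^J_{I \cap J}$ if $IJ = H$.
\end{itemize}

Each is the unique symmetric monoidal equivalence extending the evident homeomorphism of spaces, and so they are compatible with one another. See \cite[\S 9]{bachmann hoyois}, where norms and geometric fixed points are treated as instances of a single construction.

\subsection{Borel completion}

A {\em Borel $H$--spectrum} is a functor from $BH$ to spectra. The forgetful functor from $\Sp^H$ to Borel $H$--spectra commutes with norms and inflation. It has a right adjoint $\beta_H$, with $(\beta_H Y)^J = Y^{hJ}$. We write
$$ Y^{\tau H} = \Phi^H \beta_H Y.$$
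The unit maps $q^* \beta_{\bar H} Y \ra \beta_H q^* Y$ and $N_J^H \beta_J Y \ra \beta_H N_J^H Y$ induce natural maps of spectra
$$ q^*: Y^{\tau \bar H} \ra (q^*Y)^{\tau H} \text{ \ \ and \ \ } \nu_J^H: Y^{\tau J} \ra (N_J^H Y)^{\tau H}.$$
By \secref{norm subsec}, these satisfy
\begin{equation} \label{nu relations}
\nu_I^H \nu_J^I = \nu_J^H, \text{ \ \ and \ \ } q^* \nu_{\bar J}^{\bar H} = \nu_J^H q_J^* \text{ \ if } \ker q \leq J.
\end{equation}

An ordinary spectrum $Y$ is given the trivial action. Then $N_J^H Y = Y^{\sm H/J}$, with $H$ permuting the factors.

Say that $A \in \Sp^H$ is {\em complete mod $p$} if the unit $A \ra \beta_H A$ becomes an equivalence after smashing with the mod $p$ Moore spectrum. This property passes to retracts. It is preserved by categorical fixed points for normal subgroups. It is also preserved by induction, which agrees with coinduction, and by smashing with a finite $H$--complex, which is dualizable.

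\subsection{The Segal conjecture}

Call an $H$--space $X$ {\em small} if $X^J \ra X^{hJ}$ is an equivalence for all $J \leq H$, and the underlying space of $X$ is a finite disjoint union of classifying spaces of finite $p$--groups. The basic example is
$$ B_H P = \Map(EH, BP).$$
Fixed points for normal subgroups, and coinduction $\Map_J(H,-)$, take small spaces to small spaces.

\begin{lem} \label{segal lem} If $X$ is a small $H$--space, then $\Sinfty X_+$ is complete mod $p$.
\end{lem}

\begin{proof} The argument is that of \cite{lmm}. The $H$--space $X$ is a finite disjoint union of spaces induced from its components, so we can assume that its underlying space is connected. Let $\Pi = \pi_1(X)$ and $\Gamma = \pi_1(X_{hH})$, so that $\Gamma$ is a finite $p$--group and $\Gamma/\Pi = H$. Let $B(\Pi;\Gamma)$ be the quotient by $\Pi$ of the universal $\Pi$--free $\Gamma$--space. This is a small $H$--space with the same homotopy orbit space over $BH$ as $X$, and thus it is equivalent to $X$.

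Carlsson's theorem \cite{carlsson} says that the sphere spectrum $S_{\Gamma} \in \Sp^{\Gamma}$ is complete mod $p$. Hence so is $(S_{\Gamma})^{\Pi} \in \Sp^H$. By the tom Dieck splitting relative to a normal subgroup (see \cite[Chap.V]{lms} and \cite{lewis}), the $H$--spectrum $(S_{\Gamma})^{\Pi}$ is a wedge indexed by the $\Gamma$--conjugacy classes of subgroups of $\Pi$, and the summand for the trivial subgroup is $\Sinfty B(\Pi;\Gamma)_+$.
\end{proof}

\subsection{The functors $R_Y$ and $F_Y$}

Fix $P$, $W$, and $k$ as in \secref{obstruction subsec}. The definitions there extend to a Borel $H$--spectrum $Y$: let $R_Y(H) = \pi_k(Y^{hH})/p$, and let $F_Y(H)$ be its quotient by the transfers from proper subgroups. There is a natural map $F_Y(H) \ra \pi_k(Y^{\tau H})/p$.

\begin{prop} \label{norm prop} Let $Y$ be a retract of $\Sinfty BP_+ \sm W$, let $J \leq H$, and let $Y' = Y^{\sm H/J}$. \\

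\noindent{\bf (a)} \ The map $F_{Y'}(H) \ra \pi_k((Y')^{\tau H})/p$ is an isomorphism. In particular, $F_Y(H) \simeq \pi_k(Y^{\tau H})/p$. \\

\noindent{\bf (b)} \ The map $\nu_J^H$ induces an isomorphism $F_Y(J) \ra F_{Y'}(H)$. \\

\noindent{\bf (c)} \ If $\Lambda$ is normal in $H$, then $\Phi^{\Lambda} \beta_H Y' \in \Sp^{H/\Lambda}$ is complete mod $p$.
\end{prop}

\begin{proof} All three statements pass to retracts, so let $Y = \Sinfty BP_+ \sm W$. Then $Y$ and $Y'$ underlie the genuine spectra
$$ A = \Sinfty B_J P_+ \sm W \text{ \ \ and \ \ } A' = N_J^H A = \Sinfty \Map_J(H,B_JP)_+ \sm W^{\sm H/J}.$$
By \lemref{segal lem}, $A$, $A'$, and $\Phi^{\Lambda}A'$ are complete mod $p$. As $\Phi^{\Lambda}A' \ra \Phi^{\Lambda} \beta_H Y'$ is a mod $p$ equivalence, (c) follows.

Each fixed point space of $W^{\sm H/J}$ is a positive smash power of $W$. Thus all of the geometric and categorical fixed point spectra of $A'$ have no homotopy below degree $k$. Now a mod $p$ equivalence $C \ra C'$, with $C$ having no homotopy below degree $k$, induces an isomorphism $\pi_k(C)/p \ra \pi_k(C')/p$: its composite with the injection $\pi_k(C')/p \ra \pi_k(C'/p)$ is an isomorphism. Therefore, for all $I \leq H$,
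\begin{equation} \label{genuine model}
\pi_k((A')^I)/p \simeq R_{Y'}(I) \text{ \ \ and \ \ } \pi_k(\Phi^H A')/p \simeq \pi_k((Y')^{\tau H})/p.
\end{equation}
In the bottom degree $k$, isotropy separation gives an exact sequence
$$ \bigoplus_{I<H} \pi_k((A')^I) \xra{\tr} \pi_k((A')^H) \ra \pi_k(\Phi^H A') \ra 0,$$
which proves (a). Finally, (\ref{genuine model}) and its analogue for $A$ identify the map in (b) with the map induced by the equivalence $\Phi^J A \simeq \Phi^H A'$.
\end{proof}

We use (a) as an identification from now on. The isomorphism in (b) then has the following description. If $x: S^k \ra Y$ is a map of Borel $J$--spectra, then $\nu_J^H(\bar x)$ is the class of the composite
\begin{equation} \label{norm of element}
S^k \xra{\Delta} (S^k)^{\sm H/J} \xra{N_J^H x} Y^{\sm H/J},
\end{equation}
since the diagonal $\Delta$ is the inclusion of the $H$--fixed points.

Let $V = \tilde H_k(W;\F_p)$.

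\begin{lem} \label{basis lem} If $\Gamma$ is a finite group and $Y = \Sinfty B\Gamma_+ \sm W$, then
$$ F_Y(H) \simeq \F_p\{[BH,B\Gamma]\} \otimes V,$$
where the first factor has the unbased homotopy classes of maps as a basis.
\end{lem}

\begin{proof} First let $W = S^0$. By \cite{lmm} and \cite{carlsson}, $R_Y(H)$ has a basis given by the composites $\Sinfty BH_+ \xra{\tr} \Sinfty BI_+ \xra{B\psi} \Sinfty B\Gamma_+$, indexed by the conjugacy classes of pairs $(I \leq H, \psi: I \ra \Gamma)$. The proper transfers are spanned by the basis elements with $I \neq H$.

In general, $V = \pi_k(\Sinfty W)/p$, and the smash product gives a natural map $R_{Y_0}(H) \otimes V \ra R_{Y_0 \sm W}(H)$ commuting with transfers, where $R_{Y_0}$ is formed in degree 0. This is an isomorphism for $Y_0 = \Sinfty BP_+$, by (\ref{genuine model}) with $J=H$. Taking $P$ to be a Sylow subgroup of $\Gamma$, it is also an isomorphism for the retract $Y_0 = \Sinfty B\Gamma_+$.
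\end{proof}

We will use the next observation twice.

\begin{lem} \label{double coset lem} Let $Y$ be a Borel $H$--spectrum, let $J$ be normal in $H$, and let $\lambda: F_Y(J) \ra \F_p$ be an $H$--invariant linear form. Then, for $x \in R_Y(H)$, the value $\lambda(\overline{\res^H_J x})$ depends only on $\bar x \in F_Y(H)$.
\end{lem}

\begin{proof} Let $I<H$, and apply the double coset formula to $\res^H_J \tr_I^H y$. If $J \not\leq I$, the result is a sum of transfers from proper subgroups of $J$. If $J \leq I$, it is a sum of $[H:I]$ translates of $\res^I_J y$, and $p$ divides $[H:I]$. In both cases its class is killed by $\lambda$.
\end{proof}

\section{Proof of \thmref{restriction thm}} \label{restriction sec}

Fix an equivalence $Y \simeq \Sinfty X$. The diagonal maps of $X$ then give maps of Borel $H$--spectra
$$ \Delta_{H/J}: Y \ra Y^{\sm H/J}.$$

\begin{defn} Let $\rho^H_J = (\nu_J^H)^{-1} \circ (\Delta_{H/J})_*: F_Y(H) \ra F_Y(J)$.
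\end{defn}

This makes sense by \propref{norm prop}(b).

\begin{proof}[Proof of \thmref{restriction thm}(a)] Clearly $\rho^H_H$ is the identity. For $J \leq I \leq H$, we have $\Delta_{H/J} = N_I^H(\Delta_{I/J}) \circ \Delta_{H/I}$, as this holds for spaces. Using the naturality of $\nu_I^H$, and then (\ref{nu relations}), we compute:
\begin{equation*}
\begin{split}
(\Delta_{H/J})_* & = (N_I^H \Delta_{I/J})_* \, \nu_I^H \, \rho^H_I \\
 & = \nu_I^H \, (\Delta_{I/J})_* \, \rho^H_I \\
 & = \nu_I^H \, \nu_J^I \, \rho^I_J \, \rho^H_I = \nu_J^H \, \rho^I_J \, \rho^H_I.
\end{split}
\end{equation*}
Thus $\rho^H_J = \rho^I_J \rho^H_I$.
\end{proof}

The substance of (b) is the following special case.

\begin{lem} \label{inflation lem} If $q: H \ra \bar H$ is an epimorphism and $q(J) = \bar H$, then $\rho^H_J q^* = q_J^*$.
\end{lem}

\begin{proof} Let $\Lambda = \ker q$, so that $J\Lambda = H$. Consider the genuine $\bar H$--spectra
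$$ \hat Y = \beta_{\bar H} Y \text{ \ \ and \ \ } C = \Phi^{\Lambda} \beta_H (Y^{\sm H/J}).$$
The equivalences of \secref{norm subsec}, together with unit maps, give two maps between these:
$$ f: \hat Y \simeq \Phi^{\Lambda} q^* \hat Y \ra \Phi^{\Lambda} \beta_H Y \xra{\Delta_{H/J}} C,$$
$$ g: \hat Y \simeq \Phi^{\Lambda \cap J} q_J^* \hat Y \simeq \Phi^{\Lambda} N_J^H q_J^* \hat Y \ra C.$$
By construction, $\Phi^{\bar H} f = (\Delta_{H/J})_* q^*$ and $\Phi^{\bar H} g = \nu_J^H q_J^*$. So it suffices to show that $f$ and $g$ agree mod $p$.

Give $X$ the trivial $\bar H$--action, and let $\iota: \Sinfty X \ra \hat Y$ be the unit map in $\Sp^{\bar H}$. Since $\Lambda$ acts transitively on $H/J$, the diagonal is a homeomorphism from $X$ to $(X^{\sm H/J})^{\Lambda}$. By naturality, both $f \iota$ and $g \iota$ are the composite
$$ \Sinfty X \xra{\sim} \Sinfty (X^{\sm H/J})^{\Lambda} \simeq \Phi^{\Lambda} \Sinfty (X^{\sm H/J}) \ra C.$$
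The map $\iota$ is an equivalence of underlying Borel spectra, while $C/p \simeq \beta_{\bar H}(C/p)$ by \propref{norm prop}(c). Thus composition with $\iota/p$ is a bijection on homotopy classes of maps to $C/p$, and we conclude that $f/p \simeq g/p$.
\end{proof}

\begin{proof}[Proof of \thmref{restriction thm}(b)] Let $I = q^{-1}(\bar J)$. Then $H/I = \bar H/\bar J$ and $\Delta_{H/I} = q^* \Delta_{\bar H/\bar J}$, so (\ref{nu relations}) shows that $\rho^H_I q^* = q_I^* \rho^{\bar H}_{\bar J}$. Part (a), and the lemma applied to $q_I: I \ra \bar J$, now give
$$ \rho^H_J q^* = \rho^I_J \rho^H_I q^* = \rho^I_J q_I^* \rho^{\bar H}_{\bar J} = q_J^* \rho^{\bar H}_{\bar J}. \qedhere$$
\end{proof}

\begin{proof}[Proof of \thmref{restriction thm}(c)] We apply the lemma to a larger group. Let
$$ \tilde H = H \times H/J \text{ \ \ and \ \ } D = \{(h,hJ) \ | \ h \in H\} \leq \tilde H,$$
and let $q: \tilde H \ra H$ be the projection, so that $q_D: D \ra H$ is an isomorphism. Regard $H$ as the normal subgroup $H \times 1$. Then $HD = \tilde H$ and $H \cap D = J$. Thus the Borel $\tilde H$--spectrum $Y' = Y^{\sm \tilde H/D}$ restricts to the Borel $H$--spectrum $Y^{\sm H/J}$.

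Represent $x$ by a map $S^k \ra Y$ of Borel $H$--spectra, and let $u,v \in R_{Y'}(\tilde H)$ be the classes of the composites
$$ u: S^k \xra{q^*x} Y \xra{\Delta_{\tilde H/D}} Y', \qquad v: S^k \xra{\Delta} (S^k)^{\sm \tilde H/D} \xra{N_D^{\tilde H}(q_D^*x)} Y'.$$
By \lemref{inflation lem} and (\ref{norm of element}), these have the same image in $F_{Y'}(\tilde H)$:
\begin{equation} \label{u equals v}
\bar u = \nu_D^{\tilde H} \rho^{\tilde H}_D q^* \bar x = \nu_D^{\tilde H} q_D^* \bar x = \bar v.
\end{equation}
Restricting the two composites to $H$, we see that, in $F_{Y'}(H)$,
\begin{equation} \label{restricted u and v}
\overline{\res_H u} = \nu_J^H(\rho^H_J \bar x) \text{ \ \ and \ \ } \overline{\res_H v} = \nu_J^H(\overline{\res^H_J x}).
\end{equation}

The equivalence $\Phi^H N_D^{\tilde H} \simeq \Phi^J$ is one of spectra with an action of $\tilde H/H = D/J$. It follows that the isomorphism $\nu_J^H: F_Y(J) \ra F_{Y'}(H)$ is $D$--equivariant, where $(h,hJ)$ acts on $F_Y(J)$ through conjugation by $h$. Thus $\lambda' = \lambda \circ (\nu_J^H)^{-1}$ is an $\tilde H$--invariant linear form on $F_{Y'}(H)$. By (\ref{u equals v}) and \lemref{double coset lem}, $\lambda'$ takes the same value on the two elements in (\ref{restricted u and v}). This is the statement to be proved.
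\end{proof}

\section{Proofs of \propref{splitting prop} and \thmref{main thm}} \label{main proof sec}

We return to the notation of \secref{example subsec}.

\subsection{The splitting}

\begin{proof}[Proof of \propref{splitting prop}] The map $\phi$ is obtained by taking homotopy orbits of the $G$--equivariant stable map $\Sinfty T_+ \ra \Sinfty \Omega_+$ defined by the span $T \leftarrow T' \ra \Omega$. The reversed span gives a map the other way. On $H_0(\Omega;\Z) = \Z[\Omega]$, the composite of these sends $x$ to
$$ \sum_{a \not\ni x} \sum_{y \notin a} y = \binom{n-2}{p-1} x + \binom{n-2}{p} \sum_{y \in \Omega} y.$$
This has eigenvalue $\binom{n-2}{p-1}$ on the augmentation ideal, and eigenvalue $(n-p)\binom{n-1}{p}$ on $\sum_y y$. Since $n = mp+1$, these are congruent to $1$ and $m$ modulo $p$. So the composite is a $p$--local equivalence, and it remains one on homotopy orbits. Thus $\phi$ has a section. The displayed splitting follows, as $G$ acts transitively on $T$ and on $\Omega$ with the indicated stabilizers.

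Using the transfer to a Sylow subgroup, $Z$ is then a retract of $\Sinfty BP_+ \simeq S^0 \vee \Sinfty BP$. As $H_0(Z) = 0$, the composite $Z \ra \Sinfty BP \ra Z$ is still the identity on homology, so $Z$ is a retract of $\Sinfty BP$.
\end{proof}

\subsection{Some permutation modules}

For a $p$--subgroup $L \leq \Sigma_n$, define
$$ \phi_L: \F_p[T^L] \ra \F_p[\Omega^L] \text{ \ \ by \ \ } \phi_L(a) = \sum_{x \in \Omega^L - a} x,$$
and let $M(L) = \ker \phi_L$. This is a module for the normalizer of $L$ in $\Sigma_n$.

Write $\Omega = a_1 \sqcup \dots \sqcup a_m \sqcup \{*\}$, with each $a_j \in T$, and choose a $p$--cycle $c_j$ on each $a_j$. For $1 \leq i \leq m$, put
$$ L_0 = \langle c_1, \dots, c_m \rangle, \qquad L_i = \langle c_j \ | \ j \neq i \rangle, \qquad \Omega_i = a_i \cup \{*\}.$$
Let $\Gamma_i \leq \Sigma_n$ be the symmetric group on $\Omega_i$. It centralizes $L_i$. The groups $\Gamma_1, \dots, \Gamma_m$ generate $\Sigma_n$, since between them they contain every transposition that moves $*$.

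\begin{lem} \label{module lem} {\bf (a)} \ $M(1)^{\Sigma_n} = 0$.

\noindent{\bf (b)} \ For $1 \leq i \leq m$, the group $\Gamma_i$ acts trivially on $M(L_i)$.
\end{lem}

\begin{proof} The invariants in $\F_p[T]$ are spanned by $\sum_a a$. This is sent by $\phi_1$ to $\binom{n-1}{p} \sum_x x = m \sum_x x \neq 0$, proving (a).

For (b), note that $\Omega^{L_i} = \Omega_i$, and that $T^{L_i}$ consists of the sets $a_j$ with $j \neq i$ and the sets $b_x = \Omega_i - \{x\}$ with $x \in \Omega_i$. We have $\phi_{L_i}(b_x) = x$ and $\phi_{L_i}(a_j) = \sum_{x \in \Omega_i} x$. So $M(L_i)$ has a basis given by the elements $a_j - \sum_{x \in \Omega_i} b_x$ with $j \neq i$, and each of these is fixed by $\Gamma_i$.
\end{proof}

\subsection{The base group}

Let $K = Q^n \leq G$. For $g \in G$, let $\bar g \in \Sigma_n$ be its image and let $\kappa_g$ denote conjugation by $g$. The group $Q$ was chosen to make the next lemma true.

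\begin{lem} \label{group lem} {\bf (a)} \ Every injective homomorphism $K \ra G$ has image $K$.

\noindent{\bf (b)} \ There is a homomorphism $\pi: \Aut(K) \ra \Sigma_n$ with $\pi(\kappa_g) = \bar g$ for all $g \in G$.
\end{lem}

\begin{proof} The group $Q$ has $p$--rank 2 and is generated by its elementary abelian subgroups of rank 2. So $K$ is generated by elementary abelian subgroups of rank $2n$, and for (a) it suffices to show that every such subgroup $E \leq G$ lies in $K$.

Let $O$ be an orbit of $E$ on $\Omega$, of size $p^e$, and let $E_O$ be the image of $E$ in the wreath product of $Q$ with the symmetric group on $O$. Being abelian and transitive, $E_O$ acts on $O$ through a quotient of rank $e$. The kernel $E_O \cap Q^O$ injects into $Q$ under any one coordinate projection, because it is centralized by the transitive group $E_O$. So $E_O$ has rank at most $2+e$. Now $2+e \leq 2p^e$, with equality only if $e=0$, and $E$ embeds in the product of the groups $E_O$. If $E$ has rank $2n$, all its orbits must therefore be points, and so $E \leq K$.

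For (b), let $Q_i' \leq K$ be the commutator subgroup of the $i$th factor. An element $g \in K$ has exactly $p$ conjugates in $K$ if and only if exactly one of its coordinates is noncentral. If this is the $i$th, then $[g,K] = Q_i'$. Thus every automorphism of $K$ permutes $Q_1', \dots, Q_n'$, and this defines $\pi$.
\end{proof}

\subsection{From stable maps to permutation modules}

Let $W$, $k$, and $V$ be as in \secref{background section}. For $U = T$ or $\Omega$, let $Y_U = \Sinfty (U_{hG})_+ \sm W$, and let
$$ Y = Z \sm W.$$

Homotopy classes of maps $BH \ra U_{hG}$ correspond to $G$--orbits $[\psi,u]$ of pairs consisting of a homomorphism $\psi: H \ra G$ and a point $u \in U$ fixed by $\psi(H)$. By \lemref{basis lem},
$$ F_{Y_U}(H) = \F_p\{[\psi,u]\} \otimes V,$$
and an epimorphism $q$ acts by $q^*[\psi,u] = [\psi q,u]$. The covering $T'_{hG} \ra T_{hG}$ pulls back along $[\psi,a]$ to the covering of $BH$ defined by the $H$--set $\Omega - a$. The nontrivial orbits in this set contribute proper transfers, and so
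\begin{equation} \label{phi formula}
\phi_*[\psi,a] = \sum_{x \in \Omega^{\psi(H)} - a} [\psi,x].
\end{equation}
By \propref{splitting prop}, $R_Y(H)$ is a direct summand of $R_{Y_T}(H)$, and
$$ F_Y(H) = \ker \{ \phi_*: F_{Y_T}(H) \ra F_{Y_{\Omega}}(H) \}.$$

We take $H$ to be one of the subgroups $KL = K \rtimes L$ of $G$, where $L \leq \Sigma_n$ is a $p$--subgroup. Using \lemref{group lem}, define
$$ \sigma_L: F_{Y_U}(KL) \ra \F_p[U] \otimes V$$
by the formula
$$ \sigma_L([\psi,u] \otimes w) =
\begin{cases}
\pi(\psi|_K)^{-1}u \otimes w & \text{if } \psi|_K \text{ is injective} \\ 0 & \text{otherwise.}
\end{cases}
$$
This is unchanged if $(\psi,u)$ is replaced by $(\kappa_g \psi, gu)$, so it is well defined. If $\gamma \in \Sigma_n$ normalizes $L$, then
\begin{equation} \label{sigma equivariance}
\sigma_L(\kappa_{\gamma}^* y) = \gamma^{-1} \sigma_L(y).
\end{equation}

Let $\mathcal A_L$ be the group of automorphisms $\alpha$ of $KL$ such that $\alpha(K) = K$ and $\pi(\alpha|_K) = 1$.

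\begin{lem} \label{sigma lem} {\bf (a)} \ $\sigma_L$ maps $F_Y(KL)$ into $M(L) \otimes V$.

\noindent{\bf (b)} \ The kernel of $\sigma_L$ on $F_Y(KL)$ is spanned by the elements of the following two kinds:
\begin{itemize}
\item[(i)] $q^*y$, where $q: KL \ra \bar H$ is an epimorphism that is not injective on $K$, and $y \in F_Y(\bar H)$;
\item[(ii)] $\alpha^*y - y$, where $\alpha \in \mathcal A_L$ and $y \in F_Y(KL)$.
\end{itemize}
\end{lem}

\begin{proof} Suppose that $\psi: KL \ra G$ is injective on $K$. After changing the representative of $[\psi,u]$, we can assume that $\pi(\psi|_K) = 1$. For $h \in KL$, we have $\kappa_{\psi(h)} \psi = \psi \kappa_h$ on $K$, and applying $\pi$ gives $\overline{\psi(h)} = \bar h$. Thus $\psi = \iota \alpha$, where $\iota: KL \ra G$ is the inclusion and $\alpha \in \mathcal A_L$. In particular, $\psi(KL)$ has the same fixed points on $T$ and $\Omega$ as $L$ does.

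It follows that $\sigma_L$ takes values in $\F_p[U^L] \otimes V$, and, by (\ref{phi formula}), that $\sigma_L \phi_* = (\phi_L \otimes 1) \sigma_L$. This proves (a).

It also follows that each basis element $[\psi,a]$ either is inflated along an epimorphism as in (i), or equals $\alpha^*[\iota,a']$ for some $\alpha \in \mathcal A_L$ and $a' \in T^L$. Now $\sigma_L$ kills elements of the kinds (i) and (ii), and sends $[\iota,a'] \otimes w$ to $a' \otimes w$. So (b) holds with $Y_T$ in place of $Y$. A retraction $Y_T \ra Y$ induces maps commuting with every $q^*$ and $\alpha^*$, and applying these gives (b) for $Y$.
\end{proof}

\subsection{The contradiction}

\begin{proof}[Proof of \thmref{main thm}] Suppose that $Z \sm W$ is a suspension spectrum. The same is then true of its suspensions, so we can assume that $W$ is a finite based complex. By \propref{splitting prop}, \thmref{restriction thm} applies to $Y = Z \sm W$, and provides maps $\rho^H_J$.

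By \thmref{restriction thm}(b), the map $\rho^{KL}_K$ takes elements of the kinds (i) and (ii) for $L$ to elements of the same kinds for the trivial subgroup of $\Sigma_n$. So \lemref{sigma lem}(b) shows that, for $y \in F_Y(KL)$,
\begin{equation} \label{descent}
\sigma_L(y) = 0 \text{ \ implies \ } \sigma_1(\rho^{KL}_K y) = 0.
\end{equation}

Let $H = KL_0$, with inclusion $\iota: H \ra G$. Choose $w \in V$ and a linear form $\ell: V \ra \F_p$ with $\ell(w) = 1$. Regarding $[\iota,a_1]$ and $[\iota,a_2]$ as stable maps, put
$$ x_0 = ([\iota,a_1] - [\iota,a_2]) \otimes w \in R_{Y_T}(H), \qquad y = \bar x_0 \in F_{Y_T}(H).$$
The only point of $\Omega$ fixed by $L_0$ is $*$, so (\ref{phi formula}) sends both $[\iota,a_1]$ and $[\iota,a_2]$ to $[\iota,*]$. Thus $y \in F_Y(H)$, and we can define
$$ z = \sigma_1(\rho^H_K y) \in M(1) \otimes V.$$

We first show that $z = 0$. Fix $i$ with $1 \leq i \leq m$, and let $y_i = \rho^H_{KL_i} y$. By \thmref{restriction thm}(a), $z = \sigma_1(\rho^{KL_i}_K y_i)$. Let $\gamma \in \Gamma_i$. As $\sigma_{L_i}(y_i)$ lies in $M(L_i) \otimes V$, \lemref{module lem}(b) and (\ref{sigma equivariance}) show that $\sigma_{L_i}(\kappa_{\gamma}^* y_i - y_i) = 0$. Applying in turn (\ref{descent}), \thmref{restriction thm}(b), and (\ref{sigma equivariance}), we get
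$$ z = \sigma_1(\rho^{KL_i}_K \kappa_{\gamma}^* y_i) = \sigma_1(\kappa_{\gamma}^* \rho^{KL_i}_K y_i) = \gamma^{-1} z.$$
So $z$ is fixed by each $\Gamma_i$, and hence by $\Sigma_n$. By \lemref{module lem}(a), $z = 0$.

Now we show that $z \neq 0$. Let $\lambda: F_{Y_T}(K) \ra \F_p$ be given by applying $\sigma_1$, taking the coefficient of $a_1$, and applying $\ell$. This form is $H$--invariant, since $L_0$ fixes $a_1$. Choose $x \in R_Y(H) \subseteq R_{Y_T}(H)$ with $\bar x = y$. Then
$$ \lambda(\rho^H_K y) = \lambda(\overline{\res^H_K x}) = \lambda(\overline{\res^H_K x_0}).$$
Here the first equality is \thmref{restriction thm}(c) for $Y$, and the second is \lemref{double coset lem} for $Y_T$. But $\sigma_1(\overline{\res^H_K x_0}) = (a_1 - a_2) \otimes w$, so the right side equals 1. Thus the coefficient of $a_1$ in $z$ is nonzero, and we have a contradiction.
\end{proof}

\section{Indecomposable and finite examples} \label{finite sec}

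\begin{proof}[Proof of Addendum \ref{indec addendum}] By the Segal conjecture, the ring of stable self maps of $BP$ is a finitely generated module over the $p$--adic integers. So $Z$ is a finite wedge of indecomposable spectra $Z_1, \dots, Z_s$. Suppose that each $Z_i \sm W_i$ is a suspension spectrum, for some finite $W_i$ with nonzero mod $p$ homology. After suspending, we can assume that the $W_i$ are finite complexes. Then $Z \sm W_1 \sm \dots \sm W_s$ is a suspension spectrum, contrary to \thmref{main thm}.
\end{proof}

From here on, spectra are not localized. The spectrum $Z$ is connected and has finite homotopy groups, so it has a CW structure with finitely many cells in each dimension, all in positive dimensions. Let $Z^{(r)}$ be the $r$--skeleton of such a structure.

\begin{lem} \label{skeleton lem} For $r \geq 2$, $Z^{(r)}$ is a stable wedge summand of a finite complex.
\end{lem}

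\begin{proof} Since $Z$ is spacelike, the counit $\Sinfty \Oinfty Z \ra Z$ has a section. Let $C$ be the homotopy pullback of this counit along $Z^{(r)} \ra Z$. Then $C \ra Z^{(r)}$ has a section $s$.

The cofibers of $\Sinfty \Oinfty Z^{(r)} \ra \Sinfty \Oinfty Z$ and $Z^{(r)} \ra Z$ are both $r$--connected. The map between them is onto on $H_{r+1}$, because the Hurewicz isomorphism $\pi_{r+1}(Z,Z^{(r)}) \ra H_{r+1}(Z,Z^{(r)})$ factors through it. It follows that $\Sinfty \Oinfty Z^{(r)} \ra C$ is $r$--connected. So $s$ lifts, and $Z^{(r)}$ is a retract of $\Sinfty \Oinfty Z^{(r)}$. Being finite, it is a retract of the suspension spectrum of a finite subcomplex of $\Oinfty Z^{(r)}$.
\end{proof}

\begin{proof}[Proof of \corref{finite cor}] Suppose that, for some $k$, there are equivalences $\Sigma^k Z^{(r)} \simeq \Sinfty X_r$ for infinitely many $r$. Replacing $k$ by $k+2$, we can assume that the spaces $X_r$ are simply connected. For $j<k+r$, the group $\tilde H_j(X_r;\Z) \simeq H_{j-k}(Z;\Z)$ is finite and independent of $r$.

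We claim that, for each $j$, the Postnikov sections $\tau_{\leq j} X_r$ with $k+r>j$ have finite homotopy groups and fall into finitely many homotopy types. Assume this for $j-1$. The exact sequence
$$ H_{j+1}(\tau_{\leq j-1} X_r;\Z) \ra \pi_j(X_r) \ra H_j(X_r;\Z)$$
bounds the order of $\pi_j(X_r)$, and the Postnikov invariant then lies in one of finitely many finite groups. The claim follows.

Passing to a subsequence, we can thus assume that, for each $j$, the homotopy type of $\tau_{\leq j} X_r$ is eventually constant. These homotopy types form a Postnikov tower, and we let $X$ be its homotopy limit. For each $j$, and all large $r$ in the subsequence,
$$ \tau_{\leq j} \Sinfty X \simeq \tau_{\leq j} \Sinfty X_r \simeq \tau_{\leq j} \Sigma^k Z.$$
The homotopy classes of equivalences $\tau_{\leq j} \Sinfty X \ra \tau_{\leq j} \Sigma^k Z$ therefore form an inverse system of nonempty finite sets. An element of its inverse limit is realized by a map $\Sinfty X \ra \Sigma^k Z$, and this map is an equivalence. This contradicts \thmref{main thm}.

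So $\Sigma^k Z^{(r)}$ is not a suspension spectrum once $r$ is large, and \lemref{skeleton lem} finishes the proof.
\end{proof}

\end{document}
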